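\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Spa}{\mathop{\mathrm{Spa}}\nolimits}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\an}{\mathrm{an}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\'Etale cohomology of non-algebraizable rigid analytic varieties via local modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many modifications of the target are needed to make compactly supported higher direct images on rigid analytic varieties quasi-constructible.
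H.\ Kato proved that one modification suffices in the algebraizable case, and he expected the same in general.
In characteristic zero, we prove his expectation for targets of dimension $2$ and disprove it in every higher dimension.
More precisely, for a target of dimension $d$, a sequence of $d-1$ local blow-ups always suffices, and $d-2$ local modifications in general do not.
In positive characteristic, we show that no sequence of local modifications suffices in general, already for constant coefficients and $d=2$.
\end{abstract}

\section{Introduction}
We extend H.\ Kato's finiteness theorem for compactly supported higher direct images to morphisms and sheaves which need not be algebraizable, and we show that the extension is optimal.

\subsection{Finiteness without algebraizability}
Fix a complete non-archimedean field $k$ with valuation ring $k^\circ$, and put $\Lambda=\Z/n\Z$, where $n>1$ is a unit of $k^\circ$.
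Consider adic spaces $X,Y$ locally of finite type over $k$, a quasi-compact separated morphism $f\colon X\to Y$, and a quasi-constructible sheaf $F$ of $\Lambda$-modules on $X$ (Definition \ref{qc}).

Huber proved that the sheaves $R^if_!F$ are quasi-constructible when $k$ has characteristic zero and $\dim Y\le1$, and he gave a counterexample with $\dim Y=2$ \cite[Theorem 2.1, Example 2.2]{Hub98}.
Related results are in \cite{Hub07} and \cite{Ito20}, and in \cite{BH22} for proper morphisms and Zariski-constructible sheaves.
When $f$ and $F$ are algebraizable, Kato showed that $R^if_!F$ becomes quasi-constructible on a modification of $Y$, in any dimension and characteristic \cite[Theorem 1.1]{Kat20}.
In \cite[\S1.1]{Kat20} he stated the expectation that algebraizability is unnecessary.
We confirm this for surfaces.

\begin{thm}\label{surface}
Assume that $k$ has characteristic zero and that $\dim Y\le2$.
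Then there is a blow-up $\pi\colon Y'\to Y$, with center supported on a nowhere dense discrete set of classical points, such that all the sheaves $\pi^*R^if_!F$ are quasi-constructible.
\end{thm}

In higher dimension one has to localize between modifications.
Quasi-constructibility is by definition local for \'etale coverings and constructible partitions, and we allow exactly these localizations.
Let $Y$ be quasi-compact and quasi-separated, and let $N\subset Y$ be constructible.
A {\it local modification} $(Y',N')\to(Y,N)$ consists of
\begin{itemize}
\item a quasi-compact quasi-separated \'etale morphism $U\to Y$ and a locally closed constructible subset $L\subset U$ with image $N$;
\item a modification $\pi\colon Y'\to U$, with $N'=\pi^{-1}(L)$.
\end{itemize}
A {\it tower of length $\lambda$} over $Y$ is a sequence of local modifications
\[
(Y_\lambda,N_\lambda)\to\dots\to(Y_1,N_1)\to(Y_0,N_0)=(Y,Y).
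\]
We write $U_j,L_j,\pi_j$ for the data of the $j$-th step.
Note that $N_\lambda\to Y$ is surjective.
The tower {\it resolves} a sheaf on $Y$ if the pullback of the sheaf is quasi-constructible at every point of $N_\lambda$.

\begin{thm}\label{main}
Assume that $k$ has characteristic zero and that $Y$ is quasi-compact, quasi-separated, reduced, and of pure dimension $d\ge1$.
Then there is a tower of length $d-1$ over $Y$ which resolves all the sheaves $R^if_!F$.
One can take $U_1=L_1=Y$, and take for $\pi_j$ a blow-up with center of dimension $<j$.
\end{thm}

If $Y$ is not reduced or not equidimensional, the theorem applies to each irreducible component.

\subsection{Optimality}
Neither the length of the tower nor the hypothesis on the characteristic can be improved, even for constant coefficients.
Let $\B^d$ denote the closed unit polydisk.

\begin{thm}\label{sharp}
Let $d\ge2$.
\begin{enumerate}
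\item If $k$ has characteristic zero, there is a morphism $f\colon\B^d\to\B^d$ such that no tower of length $d-2$ resolves $f_!\Lambda$.
\item If $k$ has characteristic $p>0$, there is a morphism $f\colon X\to\B^d$ with $X$ affinoid such that no tower of any length resolves $R^2f_!\Lambda$.
\end{enumerate}
\end{thm}

Thus, for targets of a given dimension $d\ge2$, Kato's expectation holds if and only if $d=2$ and $k$ has characteristic zero.
For $d=3$ the first example is
\[
(u,z_1,z_2)\longmapsto\bigl(u,\ uz_1,\ u\exp(\varpi z_1^2)+u^2z_2\bigr),
\]
with $\varpi\in k^\times$ small.
The second example is a family of Artin--Schreier coverings of the disk.

We do not treat direct images without support.
We also leave open the case of constant coefficients over a curve in characteristic $p$, studied in \cite{Hub07}.

\subsection{Method of proof}
The proof of Theorem \ref{main} has two parts.
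First, we show that a sheaf which becomes quasi-constructible on some constructible set mapping onto $Y$ is already resolved by a tower of length $d-1$ (Theorem \ref{short}).
The reason is that a fiber of a dominant morphism exceeds the generic fiber dimension by at most $d-1$, and one local blow-up lowers this excess by one.
The tools are d\'evissages and coefficient ideals.
They are due to Raynaud and Gruson \cite{RG71} and, for analytic spaces, to Ducros \cite{Duc21}, who proves flattening and equidimensionalization by sequences of blow-ups and quasi-\'etale morphisms (see also \cite{FF26}).
We reprove what we need, because we have to count the blow-ups, bound their centers, and cover the whole target.

Second, we show that $R^if_!F$ satisfies the hypothesis of Theorem \ref{short}.
Induction on $\dim X$ reduces this to relative curves.
There the ramification locus can be made algebraic over the base, so that Kato's theorem applies.
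As in \cite{Hub98}, ramification is controlled by L\"utkebohmert's theorem on coverings of annuli.

\subsection{Organization of the article}
Section \ref{sec prelim} contains definitions and descent lemmas.
The bound on the length of towers is obtained in \S\ref{sec tower}.
In \S\ref{sec kummer} we describe locally constant sheaves near a normal crossing divisor.
Theorems \ref{surface} and \ref{main} are proved in \S\ref{sec finite}, and Theorem \ref{sharp} in \S\ref{sec examples}.

\paragraph{Convention}
A {\it variety} is a quasi-separated adic space of finite type over $\Spa(k,k^\circ)$; in particular it is quasi-compact.
Sheaves are \'etale sheaves of $\Lambda$-modules.
For a locally closed subset $L$, we write $F_L$ for the extension by zero of $F|_L$.
A {\it modification} is a proper morphism which is an isomorphism outside a nowhere dense Zariski closed subset with nowhere dense inverse image.

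A subset of a variety is {\it constructible} if it is a Boolean combination of quasi-compact open subsets.
The constructible topology is compact.
A nonempty constructible subset contains a classical point \cite[\S4]{Hub93}, and it is a neighborhood of each of its classical points.
The local dimension of the fibers of a morphism is upper semicontinuous for the Zariski topology of the source \cite[Th\'eor\`eme 4.9]{Duc07}.
The functor $Rf_!$ has finite cohomological dimension and is compatible with composition and base change \cite[\S\S5.4--5.5]{Hub96}.

From \S\ref{ssec descent} to \S\ref{ssec lower}, the field $k$ has characteristic zero.

\section{Preliminaries on quasi-constructible sheaves}\label{sec prelim}
\subsection{Definitions}
An {\it \'etale pair} over a variety $Y$ is a pair $(U,L)$, where $U$ is a variety \'etale over $Y$ and $L\subset U$ is locally closed and constructible.
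The image of $L$ in $Y$ is constructible \cite[2.7.4]{Hub96}.

\begin{defn}\label{qc}
Let $F$ be a sheaf on a variety $Y$.
\begin{enumerate}
\item We say that $F$ is {\it quasi-constructible at} $y\in Y$ if there are an \'etale pair $(U,L)$ with $y$ in the image of $L$, and a finite partition of $U$ into Zariski locally closed subsets $U_a$, such that $F$ is locally constant of finite type on each $L\cap U_a$.
It is quasi-constructible {\it along} a subset if it is so at each point of that subset.
It is {\it quasi-constructible} \cite[Definition 1.1]{Hub98} if it is so at every point.
\item We say that $F$ is {\it potentially quasi-constructible} if there are a morphism of varieties $h\colon Z\to Y$ and a locally closed constructible subset $M\subset Z$ such that $h(M)=Y$ and $h^*F$ is quasi-constructible along $M$.
\end{enumerate}
\end{defn}

The first notion is local, so it makes sense on any adic space locally of finite type over $k$.

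\begin{rem}\label{formal}
The following properties come directly from the definitions, compactness, and the surjectivity of $|Z\times_YZ'|\to|Z|\times_{|Y|}|Z'|$.
\begin{enumerate}
\item The set of points at which $F$ is quasi-constructible is open for the constructible topology, and its formation commutes with \'etale pullback.
If it contains a constructible subset $M$, then there is a single pair $(U,L)$ as in Definition \ref{qc}.1 with $U$ affinoid and with $L$ having image $M$.
\item Both classes of sheaves are stable under pullback, extension of $k$, kernels, cokernels and extensions.
They are stable under $F\mapsto F_L$ when $L$ is locally closed constructible or Zariski locally closed.
\item Let $h\colon Y'\to Y$ be a morphism of varieties and $L\subset Y'$ a locally closed constructible subset with $h(L)=Y$.
If $(h^*F)_L$ is potentially quasi-constructible, so is $F$.
\end{enumerate}
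\end{rem}

\subsection{Descent}\label{ssec descent}
We use two facts on formal models \cite[\S\S4--5]{BL93}.
A constructible subset is the inverse image, under specialization, of a constructible subset of any sufficiently fine model.
If a morphism of varieties is flat, or has fibers of dimension $\le r$, then every model of it is dominated by a model with the same property.

\begin{lem}\label{finite part}
Let $g\colon Z\to Y$ be a quasi-finite separated morphism of varieties, $M\subset Z$ a constructible subset, and $y\in Y$.
There are an \'etale pair $(U,L)$, with $U$ affinoid and $y$ in the image of $L$, and an open and closed subspace $Z'\subset Z\times_YU$, finite over $U$, such that $Z'$ and the inverse image of $M$ have the same points above $L$.
\end{lem}
\begin{proof}
Choose a quasi-finite separated model $\mf Z\to\mf Y$ on which $M$ comes from a constructible subset $\mf M$.
Let $s$ be the specialization of $y$.
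By \cite[18.12.1]{EGA}, there is an affine \'etale neighborhood $(\mf U,s')$ of $s$ over which $\mf Z$ is the disjoint union of a part with empty fiber at $s'$ and of finite $\mf U$-schemes, each with one point above $s'$.
Let $\mf Z'$ be the union of those finite parts whose point above $s'$ lies over $\mf M$.
By Chevalley's theorem, the symmetric difference of $\mf Z'$ and the inverse image of $\mf M$ has constructible image in $\mf U$.
This image misses $s'$, so it misses a locally closed subset containing $s'$.
Let $L$ be the inverse image of that subset, and let $U,Z'$ be the generic fibers of $\mf U,\mf Z'$.
\end{proof}

\begin{lem}\label{quasi-finite}
Let $g\colon Z\to Y$ and $M$ be as in Lemma \ref{finite part}.
\begin{enumerate}
\item The sheaves $R^ig_!\Lambda$ are quasi-constructible.
\item If $g^*F$ is quasi-constructible along $M$, then $F$ is quasi-constructible along every constructible subset $N$ of $Y$ contained in $g(M)$.
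\item If $Y$ is normal and $Y,Z$ have the same pure dimension, then $g(M)$ is constructible.
\end{enumerate}
\end{lem}
\begin{proof}
1. By Lemma \ref{finite part} we may assume that $g$ is a finite morphism of affinoids.
Up to nilpotents, it is then finite \'etale over the members of a finite Zariski partition.

2. By Remark \ref{formal}.1, we may assume that $g^*F$ is locally constant of finite type on each $M\cap Z_a$, for a Zariski partition $(Z_a)$.
Apply Lemma \ref{finite part} at a point of $N$, and shrink $L$ so that it lies over $N$.
We are reduced to the case where $g$ is a finite morphism of affinoids, $L\subset g(Z)$, and $g^{-1}(L)\subset M$.
By noetherian induction, $g(Z)$ has a finite partition into reduced Zariski locally closed subspaces $Y_b$, each having a finite \'etale covering by a Zariski locally closed subspace of some $Z_a$.
Then $F$ is locally constant of finite type on $L\cap Y_b$.

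3. In Lemma \ref{finite part}, the image of $Z'$ is a union of connected components of $U$.
So $g(M)$ is both open and closed for the constructible topology.
\end{proof}

\begin{lem}\label{sections}
Let $q\colon\B^e\times Y\to Y$ be the projection and $M\subset\B^e\times Y$ a constructible subset.
Then $q(M)$ is constructible.
If $q^*F$ is quasi-constructible along $M$, then $F$ is quasi-constructible along $q(M)$.
\end{lem}
\begin{proof}
The set $q(M)$ is compact for the constructible topology.
So it suffices to find, for each $y\in q(M)$, an \'etale morphism $U\to Y$, a point $u$ above $y$, and a $Y$-morphism $\sigma\colon U\to\B^e\times Y$ with $\sigma(u)\in M$.

We may assume that $Y$ is affinoid with algebra $A$.
Rational subsets do not change under small perturbations of their defining functions.
Hence $M$ is defined by the inequalities $|t_i|\le1$ and a Boolean combination of inequalities $|P|\le|Q|$ with $P,Q\in A[t_1,\dots,t_e]$.
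Let $K$ be the residue field of $\Spec A$ at the support of $y$, with the nontrivial valuation given by $y$.
Our conditions have a solution in a valued extension of $K$.
By the model completeness of algebraically closed nontrivially valued fields \cite{Rob56}, they have one in a finite valued extension $K'$.

Choose an \'etale $A$-algebra $A'$ having $K'$ as a residue field and containing lifts $\sigma_1,\dots,\sigma_e$ of this solution.
The valuation of $K'$ defines a point $u$ of $(\Spec A')^\an$.
Take for $U$ an affinoid neighborhood of $u$ on which all $|\sigma_i|\le1$.
\end{proof}

\section{Local modifications}\label{sec tower}
\subsection{D\'evissage}
The two lemmas of this subsection are variants of results in \cite{RG71} and \cite{Duc21}.

\begin{defn}
A separated morphism of varieties $T\to S$ is {\it elementary of dimension $r$} if it factors through an \'etale morphism $T\to\B^r\times S$, has a section, and has connected fibers above classical points.
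\end{defn}

These fibers are smooth and have a rational point, so they are geometrically irreducible.
In particular the notion is stable under base change.

\begin{lem}\label{devissage}
Let $Z\to Y$ be a morphism of varieties with fibers of dimension $\le r$.
There are a finite \'etale-covering family $(Z_a\to Z)_a$ and factorizations
\[
Z_a\to T_a\to S_a\to Y
\]
in which the first morphism is finite, the second is elementary of dimension $r$, and the third is \'etale with $S_a$ affinoid.
\end{lem}
\begin{proof}
Take a model $\mf Z\to\mf Y$ with fibers of dimension $\le r$.
Locally on $\mf Z$ it factors through a quasi-finite morphism to the formal affine $r$-space over $\mf Y$.
By \cite[18.12.1]{EGA}, this morphism becomes finite after \'etale localization on its source and target.
So it suffices to treat an affinoid $Z$ \'etale over $\B^r\times Y$, with $Z_a=T_a$.

By the reduced fiber theorem \cite[Theorem 2.1]{BLR95}, after an \'etale covering of $Y$ there is a flat model $\mf Z\to\mf Y$ with geometrically reduced fibers.
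Each connected component of a geometric fiber contains a smooth point.
It is therefore met by a section defined over an affine \'etale neighborhood $\mf S\to\mf Y$.
The union $\mf T$ of the connected components of fibers of $\mf Z\times_{\mf Y}\mf S\to\mf S$ which meet this section is open \cite[15.6.5]{EGA}.
Finitely many such $\mf T$ cover $\mf Z$.

A flat formal scheme of finite type over the valuation ring of a non-archimedean field, with reduced connected special fiber, has connected generic fiber, because idempotents extend to it.
Hence the generic fiber of $\mf T\to\mf S$ is elementary.
\end{proof}

\begin{lem}\label{coefficients}
Let $T\to S$ be elementary of dimension $r$ and $W\subset T$ a Zariski closed subset.
There is a coherent ideal $J$ on $S$ with the following properties.
\begin{enumerate}
\item $W$ contains $T\times_SV(J)$.
\item If $S'\to S$ is a morphism such that $J\mc O_{S'}$ is invertible, then $W\times_SS'$ is the union of the inverse image of $V(J)$ and of a Zariski closed subset $W'$ whose fibers over $S'$ have dimension $<r$.
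\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be an ideal defining $W$.
The \'etale coordinates identify the completion of $T$ along the section with $\mc O_S[[t_1,\dots,t_r]]$.
Let $J$ be generated by the coefficients of the local sections of $I$.
It is coherent because affinoid algebras are noetherian, and its formation commutes with base change.

We claim that $J=0$ implies $I=0$.
By Krull's intersection theorem, this can be checked after base change to the infinitesimal neighborhoods of classical points of $S$.
Then $T$ is irreducible and Cohen--Macaulay, so the support of $I$ is empty or all of $T$.
It does not contain the section, which proves the claim.
Applying the claim over $V(J)$ gives $I\subset J\mc O_T$, whence 1.

In the situation of 2, the ideal generated by $I$ is therefore of the form $JI'$, and the coefficients of $I'$ generate the unit ideal.
So $I'$ does not vanish on any fiber above a classical point.
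These fibers are integral, and we take $W'=V(I')$.
\end{proof}

\subsection{The number of blow-ups}
A morphism $Z\to Y$ is {\it of type $(m,e)$} if $Z$ has pure dimension $m$ and the local fiber dimension equals $e$ on a dense Zariski open subset of $Z$.
The local fiber dimension is then $\ge e$ everywhere, and $m\le\dim Y+e$ unless $Z$ is empty.
Every morphism with irreducible source has a type.

\begin{prop}\label{one step}
Let $Y$ be a reduced equidimensional variety.
Let $Z\to Y$ be of type $(m,e)$ with fibers of dimension $\le r$, where $r>e$.
There is a local modification $(Y',N')\to(Y,Y)$, given by an \'etale pair $(U,L)$ and the blow-up $Y'\to U$ of a closed subspace $C$, with the following properties.
\begin{enumerate}
\item We have $\dim C<m-r$, and the inverse image $E$ of $C$ in $Z\times_YU$ is nowhere dense.
\item The blow-up $Z'$ of $Z\times_YU$ along $E$ has a quasi-compact open subset $Z''$, containing all points above $N'$, such that $Z''\to Y'$ is of type $(m,e)$ with fibers of dimension $<r$.
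\item If $m-r=1$, then $U=L=Y$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $Z\ne\emptyset$.
Apply Lemma \ref{devissage}.
Let $W_a\subset T_a$ be the image of $Z_a$, and $J_a$ the ideal given by Lemma \ref{coefficients}.
Above a classical point of $V(J_a)$, an $r$-dimensional component of the fiber of $Z_a$ maps onto the fiber of $T_a$.
So $T_a\times_{S_a}V(J_a)$ lies in the image of the locus in $Z_a$ where the fiber dimension is $r$.
That locus is nowhere dense, since $r>e$.
Therefore $\dim V(J_a)+r<m$.

Apply Lemma \ref{finite part} to $\coprod S_a\to Y$, and split the resulting finite \'etale morphisms by a further \'etale covering.
By compactness we get an \'etale pair $(U,L)$, with $L$ mapping onto $Y$, which has the following property.
Each connected component $U_b$ of $U$ has finitely many $Y$-morphisms $\tau\colon U_b\to S_{a(\tau)}$ whose graphs, which are open, contain all points of $\coprod_aU_b\times_YS_a$ above $L$.
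Define $C\cap U_b$ by the product of the ideals $\tau^*J_{a(\tau)}$.
Then $\dim C<m-r$, and the blow-up $Y'$ satisfies:
\begin{quote}
$(*)$ Near every point of $S_a\times_YY'$ above $N'$, the ideal generated by $J_a$ is invertible and its zero locus lies over $C$.
\end{quote}

If $m-r=1$, we obtain $(*)$ without localizing.
The sets $V(J_a)$ are finite, so their points become rational over a finite Galois extension $k'$ of $k$.
At these points $S_{a,k'}\to Y_{k'}$ induces isomorphisms of completed local rings.
Each primary component of each $J_a$ over $k'$ thus defines an ideal on $Y_{k'}$ with one-point zero locus.
The product of all these ideals descends to $Y$, and we let it define $C$.

In both cases $\dim C+e<m\le\dim Y+e$.
So $C$ is nowhere dense, and no component of $Z\times_YU$ maps into $C$.
This proves 1 and shows that $Z'\to Y'$ is of type $(m,e)$.

The spaces $Z'\times_ZZ_a$ form an \'etale covering of $Z'$, and $Z'\times_ZZ_a$ is finite over $W_a\times_YY'$.
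The part of $Z'$ not lying over $C$ is dense.
Hence, over the open set where $(*)$ holds, $Z'\times_ZZ_a$ maps into the subset $W'_a$ of Lemma \ref{coefficients}.2.
The Zariski closed subset of $Z'$ where the fiber dimension is $\ge r$ therefore has no point above $N'$.
The set of points above $N'$ is quasi-compact, so $Z''$ exists.
\end{proof}

Let $Y$ have pure dimension $d$.
A rank one point of $Y$ is {\it weakly Shilov} if the residue field of its valuation ring has transcendence degree $d$ over that of $k^\circ$, which is the largest possible value.
Every nonempty open subset, and hence every nonempty constructible subset, contains such a point.
No nowhere dense Zariski closed subset contains one \cite[\S2.1]{BH22}.

\begin{thm}\label{short}
Let $Y$ be a reduced variety of pure dimension $d\ge1$.
Every potentially quasi-constructible sheaf $F$ on $Y$ is resolved by a tower of length $d-1$ in which $U_1=L_1=Y$ and $\pi_j$ is a blow-up with center of dimension $<j$.
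\end{thm}
\begin{proof}
Take $(Z,M)$ as in Definition \ref{qc}.2.
We may assume that $Z$ is a disjoint union of irreducible affinoids, of types $(m_b,e_b)$ over $Y$.
Suppose that the $b$-th one has a nonempty fiber above a weakly Shilov point.
This fiber has dimension $\ge e_b$.
Adding transcendence degrees at a weakly Shilov point of one of its components gives $m_b\ge d+e_b$, hence $m_b=d+e_b$.
We discard the components with $m_b<d+e_b$ and multiply the others by suitable polydisks.
We obtain $Z_0\to Y$ of type $(d+e,e)$, with a constructible subset $M_0$, satisfying the case $j=0$ of the following condition:
\begin{quote}
$(**)$ The pullback of $F$ to $Z_j$ is quasi-constructible along $M_j$, and the image of $M_j$ contains all weakly Shilov points of $N_j$.
\end{quote}

Since $d\ge1$, the fibers of $Z_0\to Y$ have dimension $\le d+e-1$.
For $j=1,\dots,d-1$, apply Proposition \ref{one step} to $Z_{j-1}\to Y_{j-1}$ with $r=d+e-j$, and intersect $L$ with the inverse image of $N_{j-1}$.
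This defines $(Y_j,N_j)$.
Put $Z_j=Z''$, and let $M_j$ be the inverse image of $M_{j-1}$.
Condition $(**)$ persists, because a weakly Shilov point of $Y_j$ lies off the exceptional divisor and maps to a weakly Shilov point of $Y_{j-1}$.
As $(d+e)-r=j$, the tower has the required form.

It remains to show that it resolves $F$.
Let $\tilde Y$ be the normalization of $Y_{d-1}$ and $\tilde N$ the inverse image of $N_{d-1}$.
Let $\tilde Z$ be the union of the components of dimension $d+e$ of $Z_{d-1}\times_{Y_{d-1}}\tilde Y$, and $\tilde M\subset\tilde Z$ the inverse image of $M_{d-1}$.
The other components lie over the non-normal locus, so $(**)$ holds for $\tilde M$ and $\tilde N$.

The fibers of $\tilde Z\to\tilde Y$ have dimension $\le e$.
After replacing $\tilde Z$ by the disjoint union of an affinoid covering, we can factor this morphism through a quasi-finite morphism to $\B^e\times\tilde Y$, as in the proof of Lemma \ref{devissage}.
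By parts 3 and 2 of Lemma \ref{quasi-finite}, followed by Lemma \ref{sections}, the image of $\tilde M$ in $\tilde Y$ is constructible and $F$ is quasi-constructible along it.
The part of $\tilde N$ outside this image is constructible and has no weakly Shilov point, so it is empty.
We conclude by Lemma \ref{quasi-finite}.2 for $\tilde Y\to Y_{d-1}$.
\end{proof}

\section{Locally constant sheaves near a normal crossing divisor}\label{sec kummer}
We need a form of Abhyankar's lemma for sheaves defined only on a constructible subset.
It rests on the following theorem.

\begin{thm}[{\cite[Theorem 2.2]{Lut93}}]\label{Lut}
Assume that $k$ is algebraically closed of characteristic zero, and let $\nu\ge1$.
There is $\beta\in|k^\times|$, $\beta\le1$, such that every finite \'etale covering of degree $\le\nu$ of any annulus $\{\rho\le|s|\le\e\}$ restricts to a disjoint union of Kummer coverings over $\{\beta^{-1}\rho\le|s|\le\beta\e\}$.
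\end{thm}

\begin{lem}\label{annulus}
Let $S$ be a variety, $M\subset S$ a locally closed constructible subset, and $A$ a closed annulus with a rational point $a$.
Let $q\colon S\times A\to S$ be the projection.
Let $G$ be a locally constant sheaf of finite type on $M\times A$ which is constant on the geometric fiber above each classical point of $M$.
Then there is a unique isomorphism $G\cong q^*a^*G$ which is the identity along $a$.
\end{lem}
\begin{proof}
Extend $G$ by zero to a constructible sheaf.
The sheaf $P=R^2q_!G(1)$ is constructible, because $q$ is smooth \cite[Theorem 6.2.2]{Hub96}.
By Poincar\'e duality \cite[Theorem 7.5.3]{Hub96}, there is a morphism $\eta\colon G\to q^*P$ such that the composite of $R^2q_!\eta(1)$ with the trace map is the identity of $P$.

On the geometric fiber above a classical point, $\eta$ is a morphism of constant sheaves, and the trace map is bijective for constant sheaves.
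So $\eta$ is an isomorphism there.
Its kernel and cokernel have constructible support without classical points, and hence vanish.
This gives existence.
The difference of two isomorphisms as in the statement vanishes on these connected fibers, so its image vanishes for the same reason.
\end{proof}

Let $X$ be a smooth variety.
We say that $s_1,\dots,s_r\in\mc O(X)$ {\it cross normally} if, at each point, those which vanish there have independent differentials.
We then put $D=V(s_1\cdots s_r)$ and $X_c=X[s_1^{1/c},\dots,s_r^{1/c}]$ for $c\ge1$.

\begin{prop}\label{kummer}
Let $M\subset X$ be locally closed and constructible, and let $G$ be a locally constant sheaf of finite type on $M\setminus D$.
There are $c\ge1$ and finitely many affinoids $U_b$ \'etale over $X$, whose images cover $M$, such that $G$ is constant on the inverse image of $M\setminus D$ in each $U_b\times_XX_c$.
\end{prop}
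\begin{proof}
By quasi-compactness we may work near a point $x\in M$, and discard the $s_i$ which do not vanish at $x$.
Put $W=V(s_1,\dots,s_r)$.
By Kiehl's tubular neighborhood theorem \cite[Theorem 1.18]{Kie67}, we may assume that $X=W\times\{|s_1|,\dots,|s_r|\le\e\}$.
Put $M_0=M\cap W$.
The symmetric difference of $M$ and the inverse image of $M_0$ is quasi-compact and misses $W$.
After decreasing $\e$, it is empty.

The stalks of $G$ at classical points have bounded order.
Indeed, $M_0$ is quasi-compact, and $X\setminus D\to W$ has a section and connected fibers.
Fix geometric classical values of all coordinates but one, with the $W$-coordinate in $M_0$ and the other $s_i$ nonzero.
On the resulting punctured disk, $G$ is trivialized by a finite \'etale covering whose degree is bounded by some $\nu$ independent of all choices.
Take $\beta$ as in Theorem \ref{Lut} for the completed algebraic closure of $k$.
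Put $c=\nu!$, and replace $\e$ by $\delta^c\le\beta\e$ with $\delta\in|k^\times|$.

For every annulus $A=\{\rho\le|s|\le\delta\}$, the pullback of $G$ to $M_0\times A^r\subset X_c$ is now constant on all geometric coordinate annuli through classical points.
Apply Lemma \ref{annulus} to each coordinate, with a fixed point $a$ of absolute value $\delta$.
It identifies this sheaf with the pullback of a locally constant sheaf $G_0$ on $M_0$.
By uniqueness, the identifications glue as $\rho\to0$.
Finally, $G_0$ is trivialized by an affinoid \'etale neighborhood of $x$ in $W$.
\end{proof}

\section{Compactly supported direct images}\label{sec finite}
In this section we prove the following proposition and deduce Theorems \ref{surface} and \ref{main}.

\begin{prop}\label{potential}
Let $f\colon X\to Y$ be a separated morphism of varieties.
If $F$ is a potentially quasi-constructible sheaf on $X$, then so are the sheaves $R^if_!F$.
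\end{prop}

Filtering $F$ by subsheaves $n'F$ with $n'\mid n$, we may assume in its proof that $n$ is prime.

\subsection{Reductions and the algebraizable case}
Call a sheaf $F$ on $X$ {\it good} (over $Y$) if all $R^if_!F$ are potentially quasi-constructible.
If $g\colon X'\to X$ is finite, or separated and \'etale, then a sheaf $F'$ on $X'$ is good if and only if $g_!F'$ is.

\begin{lem}\label{good}
\begin{enumerate}
\item If two terms of a short exact sequence are good, so is the third.
A sheaf with a left resolution by good sheaves, possibly infinite, is good.
\item Let $Y'\to Y$ be a morphism and $L\subset Y'$ a locally closed constructible subset.
Let $F'$ be the pullback of $F$ to $X\times_YY'$, and $M$ the inverse image of $L$.
If $F$ is good over $Y$, then $F'_M$ is good over $Y'$.
The converse holds if $L$ maps onto $Y$.
\item Let $(U,L)$ be an \'etale pair over $X$ such that $F$ vanishes outside the image of $L$.
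Suppose that $(F|_V)_N$ is good for every \'etale pair $(V,N)$ over $U$ with $V$ affinoid and $N$ lying over $L$.
Then $F$ is good.
\item Suppose that every affinoid \'etale over $X$ has an \'etale covering by separated varieties on which $\Lambda$ is good.
Then all constructible sheaves on $X$ are good.
\end{enumerate}
\end{lem}
\begin{proof}
Parts 1 and 2 follow from Remark \ref{formal}, finite cohomological dimension, and base change.

3. Write $j\colon U\to X$.
Given $x\in j(L)$, choose an affinoid open $V\subset U$ meeting the finite discrete set $j^{-1}(x)$ in a single point, which lies in $L$.
Then $x$ belongs to the constructible set $j(V)\setminus j(V\setminus L)$.
By compactness, $F$ has a finite filtration with quotients $F_N$, where each $N$ is locally closed, constructible, and contained in one such set.
The \v Cech complex of $V\to X$ is a left resolution of $F_N$ by extensions by zero from the fiber powers of $V$.
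In these fiber powers, the inverse image of $N$ lies over $L$.
They are separated, so a second \v Cech resolution, for an affinoid covering, reduces us to the hypothesis.

4. By compactness, a constructible sheaf is a quotient of a finite sum of sheaves $j_!\Lambda$, with $j\colon V\to X$ \'etale and $V$ affinoid.
Refining the $V$, we can make this sum good.
The kernel is constructible \cite[\S2.7]{Hub96}, so we can iterate and apply 1.
\end{proof}

The next lemma is where Kato's theorem enters.

\begin{lem}\label{algebraic}
Let $S$ be an affinoid with algebra $A$, let $\mc V$ be an $A$-scheme of finite type, and let $X$ be a separated variety \'etale over $\mc V^\an$.
Then all constructible sheaves on $X$ are good over $S$.
\end{lem}
\begin{proof}
By Lemma \ref{good}.4, it suffices to treat $\Lambda$, with $X$ affinoid and $\mc V$ affine.
Then $X$ is \'etale over an affinoid defined in a relative polydisk by polynomials over $A$.
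An \'etale morphism of affinoids has a presentation with invertible Jacobian, whose equations may be replaced by nearby polynomials \cite[\S1.7]{Hub96}.
So $\mc O(X)=A\la x_1,\dots,x_a\ra/(P_1,\dots,P_b)$ with $P_i\in A[x]$.

After scaling, $P_i\in A_0[x]$ for a flat model $A_0$ of $A$ topologically of finite type over $k^\circ$.
The scheme $\Spec A_0$ has finitely many irreducible components, and $\Spec A_0[x]/(P_1,\dots,P_b)$ is separated and of finite presentation over it.
In this situation \cite[Theorem 5.5]{Kat20} gives a modification of $\Spec A_0$ on whose rigid generic fiber the compactly supported direct images of $\Lambda$ become quasi-constructible.
That generic fiber is a variety mapping onto $S$.
\end{proof}

\subsection{Induction on the dimension}
We prove Proposition \ref{potential} by induction on $m=\dim X$.
The case $m=0$ is clear.
Let $m\ge1$, and assume the proposition for sources of dimension $<m$.
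This has three consequences.
\begin{itemize}
\item[(a)] A potentially quasi-constructible sheaf supported on a Zariski closed subset of dimension $<m$ is good.
\item[(b)] If $\dim X\le m$, a potentially quasi-constructible sheaf on $X$ is good as soon as its pullback to a modification of $X_{\mathrm{red}}$ is good.
Indeed, by (a) we may discard the exceptional loci.
\item[(c)] If $f$ is a composite of separated morphisms $X\to S\to Y$ with $\dim S<m$, then a sheaf which is good over $S$ is good over $Y$.
This follows from the Leray spectral sequence.
\end{itemize}
We also use Temkin's resolution theorem \cite{Tem08}.
A reduced excellent noetherian $\mathbb Q$-scheme has a regular modification on which a given nowhere dense closed subset becomes a strict normal crossing divisor.

\begin{lem}\label{snc good}
Let $X$ be a smooth affinoid of dimension $\le m$ over $Y$, with functions $s_1,\dots,s_r$ crossing normally.
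Let $M\subset X$ be locally closed and constructible.
Let $G$ be a quasi-constructible sheaf which vanishes outside $M$ and is locally constant on $M\setminus D$.
Suppose that, for all $c$, constructible sheaves on separated varieties \'etale over $X_c$ are good.
Then $G$ is good.
\end{lem}
\begin{proof}
By (a) it suffices to treat $G_{X\setminus D}$.
Take $c$ and $U=\coprod U_b$ as in Proposition \ref{kummer}.
Consider the \v Cech resolution for the \'etale morphism $U\times_XX_c\to X$ restricted over $X\setminus D$.
There $X_c$ is a $\mu_c^r$-torsor.
So the $(i+1)$-st fiber power is the complement of the inverse image of $D$ in
\[
(U\times_X\dots\times_XU)\times_XX_c\times(\mu_c^r)^i,
\]
which is a separated variety \'etale over $X_c$.
On this complement, $G$ is the restriction of a constructible sheaf on the whole variety, by Proposition \ref{kummer}.
All terms of the resolution are thus good, by the hypothesis and (a).
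\end{proof}

\begin{lem}\label{curves}
Let $X\to S$ be separated with fibers of dimension $\le1$, and let $\dim S<m$.
Then $\Lambda_X$ is good over $S$.
\end{lem}
\begin{proof}
By Lemma \ref{good}.4, Lemma \ref{devissage} and (c), we may assume that there is a finite morphism $q\colon X\to T$ with $T\to S$ elementary of dimension $1$.
Let $t$ be the \'etale coordinate on $T$.
By Lemma \ref{good}.2, we may assume that $S$ is a reduced irreducible affinoid.
We must show that $G=q_*\Lambda$ is good.
This sheaf is quasi-constructible, and it is locally constant outside a nowhere dense Zariski closed subset $W\subset T$.

We first enclose $W$ in an algebraic subset.
The ideal $J$ of Lemma \ref{coefficients} is nonzero.
By Lemma \ref{good}.2 we may blow it up and pass to affinoid opens.
Then $W=V(a)\cup W'$, where $a$ is a non-zero-divisor on $S$ and $W'\to S$ is quasi-finite.
By Lemma \ref{finite part} and Lemma \ref{good}.2, after a further \'etale base change we are in the following situation.
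The space $S$ is affinoid with reduced algebra $A$, and $L\subset S$ is locally closed and constructible.
All points of $W'$ above $L$ lie in a subspace finite over $S$.
We must treat $G_M$, where $M\subset T$ is the inverse image of $L$.

On that finite subspace, $t$ satisfies a monic polynomial $P\in A[t]$.
Hence $G$ is locally constant on $M\setminus V(aP)$.
Choose a resolution $\mc V\to\Spec A[t]$ on which $V(aP)$ becomes a strict normal crossing divisor.
Its pullback $T'\to T$ is a modification, and $T'$ is \'etale over $\mc V^\an$.

By (b) and a \v Cech resolution, it suffices to treat $G_M$ on an affinoid open of $T'$ which maps into an affine open of $\mc V$ where the components of the divisor have equations $s_1,\dots,s_r$.
The associated Kummer coverings are \'etale over analytifications of $A$-schemes of finite type.
Lemmas \ref{algebraic} and \ref{snc good} finish the proof.
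\end{proof}

\begin{lem}\label{constant}
If $f\colon X\to Y$ is separated and $\dim X\le m$, then all constructible sheaves on $X$ are good.
\end{lem}
\begin{proof}
By Lemma \ref{good}.4 it suffices to treat $\Lambda$, for all such $f$.
By Lemma \ref{good}.2, (a) and (b), we may assume that $Y$ is reduced and equidimensional and that $f$ is of type $(m,e)$.
We use induction on the maximal fiber dimension $r\ge e$.

If $r=e=0$, apply Lemma \ref{quasi-finite}.1.

Let $r=e\ge1$.
By Lemma \ref{good}.4, we may assume that $f$ factors as $X\to T\to S\to Y$ as in Lemma \ref{devissage}.
Above a classical point of $S$, the image $W\subset T$ of $X$ is either empty or the whole irreducible fiber.
So $W=T\times_SC$, where $C$ is the inverse image of $W$ under the section, and $\dim C=m-e$.
Thus $X_{\mathrm{red}}$ is quasi-finite over $\B^e\times C$.
Its projection to the $(m-1)$-dimensional variety $\B^{e-1}\times C$ has fibers of dimension $\le1$.
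We conclude by Lemma \ref{curves} and (c).

Let $r>e$, and apply Proposition \ref{one step} to $Z=X$.
The sheaf $\Lambda_E$ is good over $U$ by (a), so its pullback to $X\times_YY'$ is good over $Y'$.
The kernel of the surjection from $\Lambda$ to this pullback is $\Lambda_{Z'\setminus E'}$, where $E'$ is the exceptional divisor of $Z'$.
Above $N'$, it agrees with $\Lambda_{Z''\setminus E'}$, which is good by the induction on $r$ and (a).
Parts 1 and 2 of Lemma \ref{good} now show that $\Lambda_X$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{potential}]
Suppose first that $F$ is quasi-constructible.
By Lemma \ref{good}.3, we may assume that $X$ is affinoid, that $F$ vanishes outside a locally closed constructible subset $M$, and that $F$ is locally constant on $M\setminus D$ for a nowhere dense Zariski closed subset $D$.
By resolution, (b) and a \v Cech resolution, we may also assume that $X$ is smooth and that $D$ is defined by functions crossing normally.
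Then $F$ is good by Lemmas \ref{snc good} and \ref{constant}.

In general, by (a) and (b) we may assume that $X$ is reduced of pure dimension $m$.
Theorem \ref{short} gives a tower $(X_j,N_j)_{0\le j\le m-1}$ over $X$ which resolves $F$.
We claim that $(F|_V)_N$ is good for every \'etale pair $(V,N)$ over $X_j$ with $V$ separated over $Y$ and $N$ lying over $N_j$.
For $j=m-1$ this is the quasi-constructible case.
The claim for $(X_j,N_j)$ implies the same statement for $(U_j,L_j)$ by (b).
That statement implies the claim for $(X_{j-1},N_{j-1})$ by Lemma \ref{good}.3.
For $j=0$ we find that $F$ is good.
\end{proof}

\subsection{Proofs of the finiteness theorems}
\begin{proof}[Proof of Theorem \ref{main}]
The sheaf $\bigoplus_iR^if_!F$ is potentially quasi-constructible by Proposition \ref{potential}.
Apply Theorem \ref{short} to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
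Put $G=\bigoplus_iR^if_!F$, and let $V\subset Y$ be an affinoid open.
By Proposition \ref{potential} and Theorem \ref{short}, $G$ is quasi-constructible on the irreducible components of $V$ of dimension $\le1$.
On each component of dimension $2$, it becomes so after blowing up an ideal with finite zero locus.
Let $J_V$ be the product of the inverse images of these ideals in $\mc O_V$.
Lemma \ref{quasi-finite}.2, applied to the strict transforms of the components, shows that $G$ is quasi-constructible on the blow-up of $J_V$.

In particular, the set $\Sigma$ of points where $G$ is not quasi-constructible meets each affinoid open in a finite set of non-isolated classical points.
For $y\in\Sigma$, choose such a $V$ containing $y$, and let $J_y$ be the primary component of $J_V$ at $y$, regarded as an ideal on $Y$.
The product of the $J_y$ is locally finite, and its blow-up has the required property.
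\end{proof}

\section{Counterexamples}\label{sec examples}
Towers and (potential) quasi-constructibility are preserved by extension of the base field.
So, although the examples are defined over $k$, we assume in the proofs that $k$ is algebraically closed.
We use that a connected normal rigid space stays connected when a nowhere dense Zariski closed subset is removed (see \cite{Con99}).

\subsection{The length of towers}\label{ssec lower}
The following construction iterates Osgood's classical example \cite{Osg16}.
Choose $\varpi\in k^\times$ so small that the series $g_i(z)=\exp(\varpi z^i)$ lie in $k^\circ\la z\ra$.
The functions $z,g_2,g_3,\dots$ are algebraically independent over every extension of $k$.
On $\B^d$, with coordinates $(u,z_1,\dots,z_{d-1})$, define $\varphi_j\colon\B^d\to\B^d$ for $1\le j\le d-1$ by
\[
\varphi_j(u,z)=\bigl(u,z_1,\dots,z_{j-1},\,uz_j,\,u(z_{j+1}+g_2(z_j)),\dots,u(z_{d-1}+g_{d-j}(z_j))\bigr).
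\]
Each $\varphi_j$ is an open immersion on $\{u\ne0\}$.
Put $f=\varphi_1\circ\dots\circ\varphi_{d-1}$, and let
\[
C_j=\{u=z_{j+1}=\dots=z_{d-1}=0\}\subset\B^d\qquad(0\le j\le d-2).
\]

\begin{proof}[Proof of Theorem \ref{sharp}.1]
Consider a tower of length $d-2$ over $Y=\B^d$.
For $0\le j\le d-2$, we construct a point $c_j\in C_j(k)$, a neighborhood $P_j$ of $c_j$ in $\B^d$, and a lift $P_j\to Y_j$ of $\varphi_1\circ\dots\circ\varphi_j$ with image in $N_j$.
For $j=0$ we take the origin and the identity.

Suppose this is done for $j-1$.
Near a $k$-point, an \'etale morphism is a local isomorphism and a constructible set is open.
So a small polydisk $P$ around $c_{j-1}$ lifts to $U_j$, with image in $L_j$.
This lift is quasi-finite on $\{u\ne0\}$.
Hence nowhere dense Zariski closed subsets of $U_j$ have nowhere dense inverse images in $P$.

Let $Q$ be the blow-up of $P$ along $C_{j-1}\cap P$.
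Its exceptional divisor is $(C_{j-1}\cap P)\times\PP^{d-j}$.
The main component of $Q\times_{U_j}Y_j$ is a modification of the smooth variety $Q$.
It is therefore an isomorphism outside a Zariski closed subset $R\subset Q$ of codimension $\ge2$, and we get a morphism $Q\setminus R\to Y_j$ with image in $N_j$.

Choose a $k$-point $c'$ of $C_{j-1}\cap P$, with coordinates $c'_1,\dots,c'_{j-1}$, such that $R$ does not contain $\{c'\}\times\PP^{d-j}$.
By GAGA, $R$ meets this projective space in a proper algebraic subset.
The ideal of $C_{j-1}$ pulls back under $\varphi_j$ to $(u)$, so $\varphi_j$ lifts to a morphism $\varphi_j^{-1}(P)\to Q$.
This lift sends
\[
(0,c'_1,\dots,c'_{j-1},\tau,0,\dots,0)\in C_j
\quad\text{to}\quad
\bigl(c',[1:\tau:g_2(\tau):\dots:g_{d-j}(\tau)]\bigr).
\]
By algebraic independence, the image lies outside $R$ for some $\tau\in k^\circ$.
This point of $C_j$ and a small neighborhood of it are the required $c_j$ and $P_j$.

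Suppose that the tower resolves $f_!\Lambda$.
Then $G=(\varphi_1\circ\dots\circ\varphi_{d-2})^*f_!\Lambda$ is quasi-constructible at $c_{d-2}$.
So $G$ is locally constant on the complement, in a small polydisk around $c_{d-2}$, of a nowhere dense Zariski closed subset containing $\{u=0\}$.
This complement is connected.
On the other hand, on $\{u\ne0\}$ we have
\[
G=\varphi_{d-1,!}\Lambda=\Lambda_{\{|z_{d-1}|\le|u|\}}.
\]
Since $u$ and $z_{d-1}$ both vanish at $c_{d-2}$, the complement contains points where $G$ has rank $1$ and points where it has rank $0$.
This is a contradiction.
\end{proof}

\begin{rem}
The subsets $L_j$ cannot be dispensed with, even if longer towers are allowed.
We adapt an example from the introduction of \cite{Duc21}.
Let $g\in k\la t\ra$ have radius of convergence exactly $1$, and consider
\[
f\colon\B^3\to Y=(\PP^1)^3,\qquad(t,u,z)\mapsto(t,u,g(t)+uz).
\]
As above, $f_!\Lambda$ is not quasi-constructible at any classical point of the curve $f(\{u=0\})$.
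By Remark \ref{formal}.1, it is not quasi-constructible at the Gauss point $\eta$ of this curve either.
Let $y\in Y$ be the specialization of $\eta$ with $|t(y)|>1$, and $y_0\in\PP^1$ its first coordinate.

Let $U\to Y$ be \'etale.
We claim that no point of $U$ above $y$ lies on a Zariski closed curve.
Otherwise $g$ would be algebraic over the field $\mc O_{\PP^1,y_0}$.
This field is henselian, and $g$ lies in its completion, so $g$ would belong to it.
Then $g$ would extend to a disk of radius $>1$ with finitely many residue classes of the unit disk removed.
By the uniqueness of the Mittag-Leffler decomposition, $g$ would converge on that larger disk, which proves the claim.

A reduced modification of a smooth threefold is an isomorphism outside a Zariski closed subset of dimension $\le1$.
Hence, in any tower of reduced spaces with all $L_j=U_j$, the morphism $Y_\lambda\to Y$ is \'etale at some point above $y$, and so at some point above $\eta$.
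Such a tower does not resolve $f_!\Lambda$.
\end{rem}

\subsection{Positive characteristic}
Let $k$ have characteristic $p>0$.
Choose $\varpi\in k$ with $0<|\varpi|<1$, and put
\[
\alpha(z)=\sum_{j\ge1}\alpha_jz^{p^j},\qquad\alpha_j=\varpi^{p^{2j}}.
\]
This entire function is transcendental over $k(z)$, since an algebraic entire function has polynomial growth and so is a polynomial.
Let $X\subset\B^4$ be the hypersurface
\[
w^p-s^{p-1}w=s^{p-1}(\alpha(z)+tz),
\]
and let $f\colon X\to\B^2$ be the projection to $(s,t)$.
The next proposition implies Theorem \ref{sharp}.2: for $d>2$, take the product with $\B^{d-2}$ and use stability under pullback.

\begin{prop}
The sheaf $G=R^2f_!\Lambda$ is not potentially quasi-constructible.
\end{prop}
\begin{proof}
Put $v=w/s$.
The fiber above a $k$-point $(s,t)$ with $s\ne0$ is the Artin--Schreier covering
\[
v^p-v=(\alpha(z)+tz)/s
\]
of the unit disk.
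By Poincar\'e duality, the stalk of $G$ there is free of rank $p$ if the covering splits, and of rank $1$ otherwise.
Let $\Sigma$ be the set of such points where it splits.
We show that $\Sigma$ has points with $s$ arbitrarily small.
If $G$ were potentially quasi-constructible, some of them would be parametrized by a punctured disk approaching $\{s=0\}$, and we show that this is impossible.

\smallskip
{\it Step 1: every nonzero $s\in k^\circ$ is the first coordinate of a point of $\Sigma$.}
Choose $j_0$ such that $|\alpha_j/s|<1$ for $j>j_0$, and put
\[
t=-s\sum_{1\le j\le j_0}(\alpha_j/s)^{1/p^j}\in k^\circ.
\]
Modulo elements $b^p-b$ with $b\in k[z]$, the function $(\alpha(z)+tz)/s$ is congruent to $\sum_{j>j_0}(\alpha_j/s)z^{p^j}$.
This has norm $<1$, so the covering splits.

\smallskip
{\it Step 2: choice of an arc.}
Suppose that $(Z,M)$ is as in Definition \ref{qc}.2 for $G$.
We may assume that $G$ is locally constant on the intersections of $M$ with the members of a finite Zariski partition of $Z$.
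By Step 1 there are $k$-points $x_i\in M$ above $\Sigma$ with $s(x_i)\to0$.
Pass to a subsequence, and replace $Z$ by the normalization of a component of the closure of a stratum.
Then $Z$ is normal, the $x_i$ lie in a dense Zariski open subset $Z^*\subset\{s\ne0\}$, and $G$ is locally constant on $M\cap Z^*$.
Using an affine open of a formal model from which $M$ comes, and another subsequence, we may further assume that $Z$ is a connected affinoid and that $M(k)$ is a union of formal fibers, that is, of fibers of the canonical reduction map.

The reduction of $V(s)$ is Zariski closed.
The inverse image of its complement is quasi-compact, so $|s|$ is bounded away from zero there.
For large $i$, the formal fiber $\Phi$ of $x_i$ therefore contains a $k$-point $x$ with $s(x)=0$.
Formal fibers of a reduced equidimensional affinoid over an algebraically closed field are connected \cite[Satz 6.1]{Bos77}.
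So $\Phi\cap Z^*$ is connected.
It lies in $M$, so $G$ has rank $p$ on it, and all its $k$-points map to $\Sigma$.

Normalizing a curve through $x$ which meets $Z^*$, we obtain a morphism $\B^1\to\Phi$ sending $0$ to $x$ and all other points into $Z^*$.
Let $u$ be the coordinate of $\B^1$, and let $a,b$ be the pullbacks of $1/s$ and $t/s$.
Then $a,b\in u^{-c}k\la u\ra$ for some $c\ge1$, and $a$ has a pole.
Put $H=a\alpha(z)+bz$.
The covering $v^p-v=H(u_0,z)$ of the unit disk splits for every nonzero $u_0\in k^\circ$.

\smallskip
{\it Step 3: an algebraic equation for $\alpha$.}
The series
\[
v=-\sum_{j\ge0}H^{p^j}\in k\la u\ra[1/u][[z]]
\]
is the unique solution of $v^p-v=H$ with zero constant term.
For $u_0\ne0$, its specialization must be one of the solutions in $k\la z\ra$.
The Gauss norm of that solution is at most $\max(1,\|H(u_0,z)\|)$, which is $O(|u_0|^{-c})$.
Hence every coefficient of $v$ has a pole of order $\le c$ at $u=0$.

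We may thus write $v=\sum_{i\le c}v_iu^{-i}$ with $v_i\in k[[z]]$, and we put $v_i=0$ for $i>c$.
Similarly $H=\sum H_iu^{-i}$, where $H_i=a_i\alpha(z)+b_iz$ and $a_i,b_i\in k$.
For $i>0$ we have $H_i=v_{i/p}^p-v_i$, with the convention $v_{i/p}=0$ if $p\nmid i$.
Since $a$ has a pole, there is an $i>0$ prime to $p$ such that $a_{ip^j}\ne0$ for some $j\ge0$.
If $ip^l>c$, a telescoping sum gives
\[
\sum_{j=0}^{l}\bigl(a_{ip^j}\alpha(z)+b_{ip^j}z\bigr)^{p^{l-j}}=-v_{ip^l}=0.
\]
This is a nontrivial polynomial equation for $\alpha$ over $k[z]$, a contradiction.
\end{proof}

\end{document}
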